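\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{A Short Proof of Smoothness and Uniqueness for the\\ Mean Curvature Flow of Reifenberg Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{property_a}{Property A}
\newtheorem*{property_b}{Property B}

\newcommand{\de}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
Hershkovits proved that the level set flow of a sufficiently flat $k$-dimensional Reifenberg set in $\R^n$ is, for a definite time, a smooth mean curvature flow obeying scale invariant estimates. We give a short proof of the full theorem, in every dimension and co-dimension. The maximum principle, applied to one quadratic polynomial, shows that the flow at time $t$ is flat at scale $\sqrt t$. A continuity argument then controls curvature and embeddedness together. This replaces the Schauder estimates and the iteration over scales of the original proof. Uniqueness follows by trapping the level set solution between two explicit smooth functions.
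\end{abstract}

\section{Introduction}
Fix $1\le k<n$. Smooth immersions $\phi_t:M^k\to\R^n$ form a mean curvature flow when $\partial_t\phi_t=\vec H$, the trace of the second fundamental form $A$. Every smooth closed submanifold has such an evolution, but the classical lower bound for its lifetime depends on the initial curvature.

To start the flow from a rough set, one needs estimates without this dependence. They were obtained for Lipschitz hypersurfaces by Ecker and Huisken \cite{EH}, and for submanifolds of any co-dimension with small local Lipschitz constant by Wang \cite{Wan} (see also \cite{KoL}). Lauer \cite{Lau} treated Jordan curves of zero area in the plane. Hershkovits, first in co-dimension one \cite{Her1} and then in general \cite{Her2}, treated the following class. It contains sets which are graphical at no scale and have Hausdorff dimension greater than $k$.

\begin{definition}[\cite{Reif}]\label{Reif_def}
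A compact connected set $X\subseteq\R^n$ is \textbf{$k$-dimensional $(\de,R)$-Reifenberg flat} if to each $x\in X$ and $0<r<R$ one can assign a $k$-plane $P_{x,r}\ni x$ so that, in the Hausdorff distance,
\[
d_H\big(X\cap B(x,r),\,P_{x,r}\cap B(x,r)\big)\le\de r.
\]
\end{definition}

Every compact set has a weak evolution, the $k$-dimensional level set flow. It was constructed by Ambrosio and Soner \cite{AS}, following the co-dimension one theory of \cite{ES,CGG}, and we recall it in Section \ref{prelim}. Our purpose is to give a new proof of the main theorem of \cite{Her2}, which we state as follows.

\begin{theorem}\label{main_thm}
Let $0<c_1\le\frac1{8\sqrt k}$ and $c_2=2\sqrt k\,c_1$. There are $\de_0,c_0>0$, depending only on $n$ and $c_1$, with the following property. If $X\subseteq\R^n$ is $k$-dimensional $(\de,R)$-Reifenberg flat and $0<\de<\de_0$, then its level set flow $(X_t)_{t\in(0,c_0R^2)}$ is a smooth mean curvature flow of closed embedded $k$-submanifolds, and
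\begin{enumerate}[label=\roman*.]
\item $|A(t)|\le c_1/\sqrt t$;
\item $d_H(X_t,X)\le c_2\sqrt t$, so that $d_H(X_t,X)\to0$ as $t\to0$;
\item $X_t$ has a tubular neighborhood of size $\sqrt t/(4c_1)$.
\end{enumerate}
\end{theorem}

Here a tubular neighborhood of size $\lambda$ means that $(x,w)\mapsto x+w$ is a diffeomorphism from the set of normal vectors with $|w|<\lambda$ onto the open $\lambda$-neighborhood of the submanifold.

\begin{remark}
The constants satisfy $c_1^2<\frac18$ and $\frac1{4c_1}-c_2\ge2\sqrt k-\frac14>\sqrt{2k}$. These are the two relations asserted in \cite{Her2}.
\end{remark}

We keep the plan of \cite{Her1,Her2}: approximate $X$ by smooth submanifolds, estimate their flows uniformly, take a limit, and identify the limit with the level set flow. The main change is in the uniform estimates. In those papers the flow is restarted at each of a geometric sequence of scales, and the curvature bound must be recovered without loss every time. This calls for a Schauder estimate on thick cylinders with an almost sharp constant, H\"older bounds on the non-linearity, and bookkeeping of connected components across scales.

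In Section \ref{exist_sec} the flow is never restarted. Its flatness at time $t$ and scale $\sqrt t$ is read off directly from time $0$, with no curvature hypothesis (Lemma \ref{height}). So the flatness can be made as good as we like \emph{after} the desired curvature bound has been fixed, and the crudest interpolation shows that there is no first time at which this bound, or a chord-arc bound, is attained. As a result, the approximations need neither curvature bounds nor any compatibility between different scales.

In Section \ref{uniq_sec} we prove the following criterion, which completes the proof.

\begin{theorem}\label{smooth_uniq}
Let $X\subseteq\R^n$ be compact, and let $(X_t)_{t\in(0,T)}$ be a smooth mean curvature flow of closed embedded $k$-submanifolds. If i--iii hold with constants $c_1,c_2>0$ such that $c_1^2\le\frac18$ and $c_2<\frac1{4c_1}$, then $(X_t)$ is the level set flow of $X$.
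\end{theorem}

This criterion is proved in \cite{Her2} under the stronger assumption $c_2+\sqrt{2k}<\frac1{4c_1}$. We take from there the idea of weighting the distance to $X_t$ by a power of $t$, and from \cite[Sec.~3]{AS} the use of truncated distance functions as barriers. A shift in time makes our barriers smooth on all of space. We therefore need no comparison principle on space-time domains, no avoidance of balls, and no appeal to the agreement of the level set flow with smooth flows.

The results used without proof are the classical existence and derivative estimates for smooth closed flows, stated in Section \ref{ext_sec}, and the well-posedness of the level set equation, stated in Section \ref{prelim}. Nothing from \cite{Her1,Her2} is assumed.

\section{Existence}\label{exist_sec}
In this section we construct a smooth flow satisfying i--iii. Closed means compact and without boundary, but not necessarily connected. The estimates will use only the following one-sided form of the Reifenberg condition.

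\begin{definition}
A set $Y\subseteq\R^n$ is \textbf{$(\eta,R)$-thin} if for each $y\in Y$ and $0<s<R$ there is an orthogonal projection $Q$ of rank $n-k$ such that $|Q(z-y)|\le\eta s$ for all $z\in Y\cap B(y,s)$.
\end{definition}

\subsection{Approximation}
Smoothing a Reifenberg set at a given scale is classical; see \cite{Reif}, \cite[Appendix B]{KL} and \cite{Nab}. We use the ridge of an approximate squared distance function, as do Fefferman, Mitter and Narayanan \cite{FMN}. Obtaining this function by convolution spares us partitions of unity and the comparison of neighboring planes.

\begin{lemma}\label{approx}
There are $\de_1,C_0>0$, depending only on $n$, such that if $X$ is $k$-dimensional $(\de,R)$-Reifenberg flat with $\de<\de_1$, then for each $0<r<R/12$ there is a smooth closed embedded $k$-submanifold $X^r$ which is $(C_0\de,R/2)$-thin and satisfies $d_H(X^r,X)\le C_0\de r$.
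\end{lemma}
\begin{proof}
Rescale so that $r=1$. Below, $C$ depends only on $n$, and $\de$ is small. Fix an even smooth mollifier $\chi$ supported in $B(0,1)$ and set
\[
\Phi=\chi*\tfrac12\dist(\cdot,X)^2,\qquad U=\{y:\dist(y,X)<5\}.
\]
Take any $x\in X$ as the origin, write $P=P_{x,12}$, and let $Q$ be the orthogonal projection onto $P^\perp$. For $y\in B(0,6)$, the points of $X$ and of $P$ nearest to $y$ lie in $B(0,12)$, so $\big|\dist(y,X)-|Qy|\big|\le12\de$. Convolution with $\chi$ changes $\frac12|Qy|^2$ only by a constant. Hence
\[
\|\nabla\Phi(y)-Qy\|_{C^2(B(0,5))}\le C\de.
\]
In particular, $\nabla^2\Phi(y)$ has $n-k$ eigenvalues near $1$ and $k$ eigenvalues near $0$. Let $\Pi(y)$ be the orthogonal projection onto the sum of the eigenspaces with eigenvalue near $1$. Because of the gap, $\Pi$ is a smooth function of $\nabla^2\Phi$, and $\|\Pi-Q\|_{C^1(B(0,5))}\le C\de$. The vector field $V=\Pi\nabla\Phi$ is thus smooth on $U$, does not depend on the choice of $x$, and satisfies
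\begin{equation}\label{V}
\|V(y)-Qy\|_{C^1(B(0,5))}\le C\de.
\end{equation}
Define $X^r=\{y\in U:V(y)=0\}$.

If $y\in X^r\cap B(0,5)$, then $|Qy|\le C\de$ by \eqref{V}, and so $\dist(y,X)\le C\de$. As $x$ is arbitrary, all of $X^r$ lies within $C\de$ of $X$, and $X^r$ is compact. Next, $Q$ is injective on the range of $\Pi(y)$, so in $B(0,5)$ the equation $V=0$ is equivalent to $QV=0$. For $a\in P$ with $|a|<3$, \eqref{V} shows that $b\mapsto b-QV(a+b)$ is a contraction of $\{b\in P^\perp:|b|\le3\}$ into itself. By this and the implicit function theorem, the part of $X^r$ in the cylinder $\{|a|<3,\ |b|\le3\}$ is the graph of a smooth function $f$ with $|f|+|Df|\le C\de$. Therefore $X^r$ is a closed embedded $k$-submanifold, and $d_H(X^r,X)\le C\de$.

To check thinness, let $y\in X^r$ and $z\in X^r\cap B(y,s)$, and choose $x\in X$ within $C\de$ of $y$. If $s\le1$, then $y$ and $z$ lie on the graph just described, so $|Q(z-y)|\le C\de s$. If $1<s<R/2$, then $z$ is within $C\de$ of a point of $X\cap B(x,2s)$. Thus both $y$ and $z$ are within $2\de s+C\de$ of $P_{x,2s}$, and the projection onto the normal space of this plane has the required property.
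\end{proof}

\subsection{A Height Estimate for Flows with Thin Initial Data}
The following lemma is a variant of the sphere barrier and convex hull arguments going back to Brakke \cite{Bra}.

\begin{lemma}\label{height}
Let $M_t=\phi_t(M)$ be a closed mean curvature flow with $M_0$ $(\eta,R)$-thin. Let $y\in M_0$ and $0<s<R$, and let $Q$ be the corresponding projection. Then for all $t$ and all $z\in M_t$,
\[
|Q(z-y)|\le\eta s+\frac{|z-y|^2+2kt}{s}.
\]
\end{lemma}
\begin{proof}
For a unit vector $\nu$ in the range of $Q$, consider the function
\[
h=\langle\phi_t-y,\nu\rangle-\frac{|\phi_t-y|^2+2kt}{s}
\]
on $M$. Since $(\partial_t-\Delta)\phi_t=0$ and $(\partial_t-\Delta)|\phi_t-y|^2=-2k$, we have $(\partial_t-\Delta)h=0$. At time $0$, thinness gives $h\le\eta s$ where $|\phi_0-y|<s$, while $h\le0$ where $|\phi_0-y|\ge s$. By the maximum principle, $h\le\eta s$ at all times. Now maximize over $\nu$.
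\end{proof}

\subsection{Extension and Interpolation}\label{ext_sec}
We use two standard facts about the flow of a smooth immersion of a closed manifold into $\R^n$; see \cite{AB}, \cite{Bak} and \cite[Sec.~3]{Smo}.
\begin{enumerate}[label=(E\arabic*)]
\item The flow exists on a maximal interval $[0,T_{\max})$ with $T_{\max}>0$. If $T_{\max}<\infty$, then $|A|$ is unbounded on this interval.
\item If $|A|\le\Lambda$ during $[t-\tau,t]$, then $|\nabla^mA|\le C(m,n,\Lambda,\tau)$ at time $t$, for every $m$.
\end{enumerate}

In higher co-dimension the flow does not preserve embeddedness, so we carry a chord-arc bound (compare \cite{Hui}) along with the curvature bound. Write $\ell(p,q)$ for the intrinsic distance, which is infinite between different components.

\begin{definition}
An immersion $\phi$ of a closed $k$-manifold is \textbf{$\rho$-regular} if
\[
|A|\le1/\rho\qquad\text{and}\qquad|\phi(p)-\phi(q)|\ge\tfrac12\min\{\ell(p,q),\rho\}\quad\text{for all }p,q.
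\]
It is \textbf{strictly $\rho$-regular} if $|A|<1/\rho$, and $|\phi(p)-\phi(q)|>\rho/2$ whenever $\ell(p,q)\ge\rho$.
\end{definition}

A $\rho$-regular immersion is an embedding, and it is $\rho'$-regular for all $\rho'<\rho$. For pairs $(\phi,\rho)$, with the $C^2$ topology on immersions, regularity is a closed condition. Strict regularity is an open condition, by compactness of $M\times M$.

\begin{lemma}\label{regular}
Let $\phi$ be an immersion of a closed $k$-manifold.
\begin{enumerate}[label=(\alph*)]
\item If $\phi$ is strictly $\rho$-regular, then it is $\rho$-regular.
\item If $\phi$ is an embedding, then it is strictly $\rho$-regular for some $\rho>0$.
\item If $\phi$ is $\rho$-regular and $|A|<1/\rho$, then either $\phi$ is strictly $\rho$-regular, or some chord $\phi(q)-\phi(p)$ of length $\rho/2$ is normal at $p$.
\item If $\phi$ is $\rho$-regular with image $N$, then $\dist(y-x,T_xN)\le2|y-x|^2/\rho$ for all $x,y\in N$.
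\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $0<\ell=\ell(p,q)<\infty$, and let $v$ be the initial unit velocity of a shortest geodesic from $p$ to $q$. A unit speed geodesic has $\gamma''=A(\gamma',\gamma')$, so
\begin{equation}\label{taylor}
|\phi(q)-\phi(p)-\ell v|\le\tfrac12\ell^2\max|A|.
\end{equation}
In particular,
\begin{equation}\label{short}
|\phi(q)-\phi(p)|>\ell/2\qquad\text{if }|A|<1/\rho\text{ and }0<\ell\le\rho.
\end{equation}
This gives (a). For (b), choose $\rho_1$ with $|A|<1/\rho_1$. On the compact set $\{\ell\ge\rho_1\}$ the chords have length at least some $m>0$, and by \eqref{short} any $\rho<\min\{\rho_1,2m\}$ will do.

For (c), if $\phi$ is not strictly $\rho$-regular, there are $p,q$ with $\ell(p,q)\ge\rho$ and $|\phi(q)-\phi(p)|=\rho/2$. By \eqref{short}, in fact $\ell(p,q)>\rho$. Hence $|\phi(q)-\phi(p')|\ge\rho/2$ for all $p'$ near $p$. The distance to $\phi(q)$ thus has a local minimum at $p$, and the chord is normal there.

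Part (d) is trivial if $|y-x|\ge\rho/2$. Otherwise regularity gives $\ell\le2|y-x|$, and we apply \eqref{taylor}.
\end{proof}

The next lemma says that flatness makes regularity strict. Interpolation between height and curvature bounds is also used in \cite{Her1,Her2}, where it bounds the gradient. Here we go one derivative higher and bound the curvature itself.

\begin{lemma}[Interpolation]\label{interpolation}
For all $\rho\ge1$ and $K>0$ there is $\sigma=\sigma(k,\rho,K)>0$ such that the following holds. Let $N$ be a closed $\rho$-regular $k$-submanifold with $|\nabla A|\le K$. Suppose that for each $x\in N$ there is an orthogonal projection $Q$ of rank $n-k$ with
\[
|Q(z-x)|\le\sigma\qquad\text{for all }z\in N\text{ with }|z-x|\le\rho.
\]
Then $N$ is strictly $\rho$-regular.
\end{lemma}
\begin{proof}
Write $\sigma=h^3$, with $0<h<1$ small. Fix $x\in N$ and a unit vector $v\in T_xN$, and let $\gamma$ be the geodesic with $\gamma(0)=x$ and $\gamma'(0)=v$. Since $|\gamma'''|\le|\nabla A|+|A|^2\le K+1$,
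\[
\gamma(\pm h)-x=\pm hv+\tfrac12h^2A(v,v)+E_\pm,\qquad|E_\pm|\le\tfrac16(K+1)h^3.
\]
After applying $Q$, the left hand side has length at most $h^3$. Subtracting and adding the two identities, we get
\[
|Qv|\le(K+3)h^2,\qquad|QA(v,v)|\le(K+3)h.
\]
For small $h$, the first inequality says that the largest angle between the $k$-planes $T_xN$ and $\ker Q$ is at most $\pi/6$. The same is then true of their orthogonal complements, so
\[
|w|\le2|Qw|\qquad\text{for every }w\perp T_xN.
\]
Taking $w=A(v,v)$ and polarizing gives $|A|\le2k(K+3)h<1/\rho$, for small $h$. Taking $w$ to be a chord of length $\rho/2$ which is normal at $x$ would give $\rho/2\le2h^3$, which is false for small $h$. Lemma \ref{regular}(c) finishes the proof.
\end{proof}

\subsection{Construction of a Flow}
We now combine Lemmas \ref{height} and \ref{interpolation}. Arguing at the first time that a bound $|A|\le\delta/\sqrt t$ fails is a familiar device from pseudolocality theorems, such as \cite{CY}.

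\begin{theorem}[Uniform estimates]\label{un_est}
For each $0<\delta\le1$ there is $\eta=\eta(n,\delta)>0$ such that if $M_0$ is a smooth closed embedded $k$-submanifold which is $(\eta,R)$-thin, then its mean curvature flow exists on $[0,\eta R^2)$. Moreover, for $0<t<\eta R^2$, $M_t$ is $(\sqrt t/\delta)$-regular and $d_H(M_t,M_0)\le2\sqrt k\,\delta\sqrt t$.
\end{theorem}
\begin{proof}
Let $t_*$ be the supremum of those $t<T_{\max}$ such that $\phi_{t'}$ is $(\sqrt{t'}/\delta)$-regular for all $0<t'\le t$. By Lemma \ref{regular}(a),(b) and openness, there is $\rho_0>0$ such that $\phi_t$ is $\rho_0$-regular for all small $t$. Hence $t_*>0$. For $t<t_*$ we have $|\vec H|\le\sqrt k\,|A|\le\sqrt k\,\delta/\sqrt t$, and integration gives
\begin{equation}\label{displacement}
|\phi_t-\phi_0|\le2\sqrt k\,\delta\sqrt t.
\end{equation}
It remains to show that $t_*\ge\eta R^2$ when $\eta$ is small.

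Suppose not. Thinness and the claim are invariant under parabolic rescaling, so we may assume that $t_*=1$, and then $R>\eta^{-1/2}$. Put $\rho=1/\delta$. The curvature is bounded on $[0,1)$, so $T_{\max}>1$ by (E1). By closedness, $M_1$ is $\rho$-regular. Since $|A|\le\sqrt2$ during $[\frac12,1]$, (E2) gives $|\nabla A|\le K(n)$ on $M_1$.

Given $x=\phi_1(p)$, apply Lemma \ref{height} with $y=\phi_0(p)$ and $s=\eta^{-1/2}$. By \eqref{displacement}, $|x-y|\le2\sqrt k$. So every $z\in M_1$ with $|z-x|\le\rho$ satisfies
\[
|Q(z-x)|\le|Q(z-y)|+|Q(x-y)|\le2\sqrt\eta\,\Big(1+(\rho+2\sqrt k)^2+2k\Big).
\]
Choose $\eta=\eta(n,\delta)$ so that the right hand side is at most the $\sigma$ of Lemma \ref{interpolation}. Then $M_1$ is strictly $\rho$-regular. By openness, $\phi_t$ is $(\sqrt t/\delta)$-regular for all $t$ near $1$, contradicting the definition of $t_*$.
\end{proof}

\begin{proof}[Proof of the existence of a flow satisfying i--iii]
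Take $\eta$ from Theorem \ref{un_est} with $\delta=c_1$, and set
\[
\de_0=\min\{\de_1,\eta/C_0\},\qquad c_0=\eta/4,\qquad T=c_0R^2.
\]
Let $r_j\to0$. The submanifolds $X^{r_j}$ of Lemma \ref{approx} are $(\eta,R/2)$-thin. Their flows $M^j_t$ therefore exist on $[0,T)$, are $(\sqrt t/c_1)$-regular, and satisfy $d_H(M^j_t,X)\le c_2\sqrt t+\eta r_j$.

The passage to a limit is the usual one. On a neighborhood of a compact interval $I\subseteq(0,T)$, (E2) bounds each $|\nabla^mA|$ independently of $j$. This bounds the velocity $\vec H$ and the rate $|\nabla\vec H|$ at which tangent planes turn. Let $s>0$ be small, independently of $j$. Given $t_0\in I$ and $x\in M^j_{t_0}$, let $D$ be the intrinsic ball of radius $s$ about $x$. By regularity, $M^j_{t_0}\setminus D$ has distance at least $s/2$ from $x$. While $|t-t_0|\le s^2$, points move by $O(s^2)$, and the tangent planes along the evolution of $D$ stay within $O(s)$ of $T_xM^j_{t_0}$. During this time the part of $M^j_t$ in the cylinder of radius and half-height $s/4$ centered at $x$ is thus a \emph{single} graph over $T_xM^j_{t_0}$, with small gradient. The bounds on $\nabla^mA$ and the flow equation control all of its derivatives. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges smoothly, with multiplicity one, to a mean curvature flow $(X_t)_{t\in(0,T)}$ of closed embedded $k$-submanifolds.

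Estimates i and ii pass to the limit, and so does the inequality of Lemma \ref{regular}(d), with $\rho=\sqrt t/c_1$. That inequality is Federer's criterion \cite[Thm.~4.18]{Fed} for iii. Indeed, if $w$ is normal to $X_t$ at $x$ and $|w|<\rho/4$, then for every other $y\in X_t$,
\[
|x+w-y|^2\ge|w|^2+\Big(1-\frac{4|w|}{\rho}\Big)|y-x|^2>|w|^2.
\]
So $x$ is the unique point of $X_t$ nearest to $x+w$, and $(x,w)\mapsto x+w$ is a bijection from $\{|w|<\rho/4\}$ onto the open $\rho/4$-neighborhood of $X_t$. Its differential is invertible because $|w||A|<1$.
\end{proof}

\section{Uniqueness}\label{uniq_sec}
We now prove Theorem \ref{smooth_uniq}. It applies to the flow just constructed, for which $c_1^2\le\frac1{64}$ and $c_2\le\frac14<2\le\frac1{4c_1}$, so this will also finish the proof of Theorem \ref{main_thm}.

\subsection{Preliminaries}\label{prelim}
For $p\in\R^n\setminus\{0\}$ and a symmetric matrix $B$, let $F(p,B)$ be the sum of the $k$ smallest eigenvalues of the quadratic form $B$ restricted to $p^\perp$. The level set equation of \cite{AS} is
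\begin{equation}\label{visc_eq}
\partial_tu=F(\nabla u,\nabla^2u).
\end{equation}
It is understood in the viscosity sense. Where $p=0$, one uses the upper semicontinuous extension of $F$ for sub-solutions and the lower one for super-solutions. We need the following two properties.

\begin{property_a}[{\cite[Thms.~2.4 and 2.5]{AS}}]
Let $u_0\ge0$ be uniformly continuous on $\R^n$, with zero set $X$. Then \eqref{visc_eq} has a unique uniformly continuous solution $u\ge0$ with $u(\cdot,0)=u_0$. The sets $\{u(\cdot,t)=0\}$ depend only on $X$. By definition, they form the \textbf{level set flow} of $X$.
\end{property_a}

\begin{property_b}[{\cite[Thm.~2.2]{AS}}; see also \cite{GGIS}]
Let $v$ be a sub-solution and $w$ a super-solution of \eqref{visc_eq}, both bounded and uniformly continuous on $\R^n\times[0,T']$. If $v\le w$ at time $0$, then $v\le w$ on $\R^n\times[0,T']$.
\end{property_b}

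Since $F$ is monotone in $B$, a smooth function $w$ is a sub-solution provided that $\partial_tw\le F(\nabla w,\nabla^2w)$ wherever $\nabla w\ne0$, and that $\partial_tw$ and $\nabla^2w$ vanish wherever $\nabla w=0$. The same holds for super-solutions, with the inequality reversed. Also, if $w=\theta(f)$, then at points where $\theta'(f)>0$ and $\nabla f\neq0$,
\begin{equation}\label{chain}
\partial_tw-F(\nabla w,\nabla^2w)=\theta'(f)\big(\partial_tf-F(\nabla f,\nabla^2f)\big),
\end{equation}
because $\nabla f\otimes\nabla f$ vanishes on $(\nabla f)^\perp$.

\subsection{Evolution of Distances}
Let $(X_t)$ be as in Theorem \ref{smooth_uniq}, and put $r(x,t)=\dist(x,X_t)$. By iii and the inverse function theorem, $r$ is smooth on
\[
\Omega=\big\{(x,t):0<t<T,\ \ 0<r(x,t)<\sqrt t/(4c_1)\big\}.
\]
The computation below is that of \cite[Sec.~3]{AS} and \cite[Sec.~3.2]{Her2}. We will use both of the resulting inequalities.

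\begin{lemma}\label{dist}
On $\Omega$ we have $0\le\partial_tr-F(\nabla r,\nabla^2r)\le\dfrac r{4t}$.
\end{lemma}
\begin{proof}
Write $x=y+r\nu$, where $y\in X_t$ is the nearest point and $\nu=\nabla r$ is a unit normal at $y$. Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $\langle A,\nu\rangle$ at $y$, with eigenvectors $e_i$. By i, $\sum\lambda_i^2\le c_1^2/t$ and $|r\lambda_i|\le\frac14$. Since $X_t$ has normal velocity $\vec H$,
\[
\partial_tr=-\langle\vec H,\nu\rangle=-\sum\lambda_i.
\]
To find $\nabla^2r$, differentiate the identity $\nabla r(y+r\nu)=\nu$ with the value of $r$ held fixed. Moving $y$ in the direction $e_i$, with $\nu$ parallel in the normal bundle, gives $(1-r\lambda_i)\nabla^2r\,e_i=-\lambda_ie_i$. Fixing $y$ and turning $\nu$ towards a normal vector $e\perp\nu$ gives $r\,\nabla^2r\,e=e$. So on $\nu^\perp$ the eigenvalues of $\nabla^2r$ are the $k$ numbers $-\lambda_i/(1-r\lambda_i)$, together with $n-k-1$ copies of the larger number $1/r$. Therefore
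\[
\partial_tr-F(\nabla r,\nabla^2r)=\sum_{i=1}^k\frac{r\lambda_i^2}{1-r\lambda_i},
\]
which lies between $0$ and $\frac43c_1^2\,r/t\le r/(4t)$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{smooth_uniq}]
Let $u$ be the solution of \eqref{visc_eq} with initial value $u_0=\min\{\dist(\cdot,X),1\}$. We must show that $\{u(\cdot,t)=0\}=X_t$ for $0<t<T$.

Fix $b$ with $c_2<b<\frac1{4c_1}$, and a smooth non-decreasing $\theta:\R\to[0,1]$ which vanishes exactly on $(-\infty,c_2]$ and equals $1$ on $[b,\infty)$. Fix also $T'<T$ and $0<\tau<T-T'$. On $\R^n\times[0,T']$ define
\[
w_+(x,t)=\theta\left(\frac{r(x,t+\tau)}{\tau^{1/2}}\right),\qquad
w_-(x,t)=\theta\left(\frac{r(x,t+\tau)}{\tau^{1/4}(t+\tau)^{1/4}}\right).
\]
If the argument of $\theta$ lies in $[c_2,b]$, then $0<r(x,t+\tau)\le b\sqrt{t+\tau}$, so $(x,t+\tau)\in\Omega$. Near all other points the function in question is constant. Hence $w_\pm$ are smooth, and they equal $1$ outside a compact set.

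By Lemma \ref{dist}, on $\Omega$ the function $r$ is a classical super-solution and $t^{-1/4}r$ is a classical sub-solution, and neither has vanishing gradient. By \eqref{chain}, where $\theta'>0$, $w_+$ satisfies the super-solution inequality and $w_-$ the sub-solution inequality. Where $\theta'=0$ we also have $\theta''=0$, since $\theta'\ge0$, so $\nabla w_\pm$, $\nabla^2w_\pm$ and $\partial_tw_\pm$ all vanish. Thus $w_+$ is a super-solution and $w_-$ is a sub-solution of \eqref{visc_eq}.

Both functions have the same initial value $w_0=\theta(r(\cdot,\tau)/\sqrt\tau)$. It is bounded and Lipschitz, and it vanishes on $X$ by ii. Hence $\kappa w_0\le u_0$ for some $\kappa=\kappa(\tau)>0$. On the other hand, where $w_0<1$ we have $r(\cdot,\tau)<b\sqrt\tau$, and so $u_0\le2b\sqrt\tau$ by ii. As $u_0\le1$, it follows that $u_0\le w_0+2b\sqrt\tau$ everywhere. Property B now gives
\[
\kappa\,w_-\le u\le w_++2b\sqrt\tau\qquad\text{on }\R^n\times[0,T'].
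\]

Let $0<t\le T'$. If $u(x,t)=0$, the first inequality gives $r(x,t+\tau)\le c_2\tau^{1/4}(t+\tau)^{1/4}$, and letting $\tau\to0$ shows that $x\in X_t$. Conversely, if $x\in X_t$ and $\tau<t$, then $w_+(x,t-\tau)=0$. The second inequality gives $u(x,t-\tau)\le2b\sqrt\tau$, and letting $\tau\to0$ shows that $u(x,t)=0$. Since $T'<T$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
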